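\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title{Embedded complex lines with slow growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed discrete subset of $\C^n$, $n\geqslant 2$, lies on a properly embedded copy of $\C$. We prove that such embeddings exist within every transcendental growth rate if and only if $n\geqslant 3$. This determines the minimal growth of non-straightenable lines in those dimensions. In $\C^2$, every embedded line of sufficiently slow transcendental growth is smoothly unknotted, and its complement is not hyperbolic.
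\end{abstract}

\maketitle

\section{\bf Introduction}

Half a century ago, Abhyankar--Moh~\cite{AM} and Suzuki~\cite{Su} discovered that the affine plane contains essentially one algebraic line.

\begin{thm}[Abhyankar--Moh--Suzuki]\label{AMS}
For every polynomial embedding $g:\C\to\C^2$ there is a polynomial automorphism $\Phi$ of $\C^2$ with $\Phi(t,0)=g(t)$.
\end{thm}

By an {\sl embedded line} we mean a proper holomorphic embedding $f:\C\to\C^n$. It is {\sl straightenable} if some holomorphic automorphism of $\C^n$ carries $f(\C)$ onto a coordinate axis. Polynomial embeddings are straightenable in every dimension: see~\cite{Je} for $n\geqslant4$ and~\cite{Ka} for $n=3$.

Transcendental lines are much more flexible. The next result is due to Rosay and Rudin~\cite{RR2} for $n\geqslant 3$, and to Forstneri\v{c}, Globevnik and Rosay~\cite{FGR} for $n=2$.

\begin{thm}\label{interpolation}
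Every closed discrete subset of $\C^n$, $n\geqslant2$, lies on an embedded line.
\end{thm}

Suitable discrete sets give non-straightenable lines, and these led to the counterexamples of Derksen and Kutzschebauch~\cite{DK} to holomorphic linearization. Buzzard and Forn{\ae}ss~\cite{BF} even found a line in $\C^2$ with Kobayashi hyperbolic complement. None of these statements bounds the growth of the embedding.

Call a continuous function $\phi:[0,\infty)\to(0,\infty)$ a {\sl transcendental rate} if $\phi(r)/r^N\to\infty$ for every $N$. A bound $\|f(t)\|\leqslant\phi(|t|)$ with $\phi$ very small is the mildest relaxation of being a polynomial.

\begin{ques}\label{main question}
In which dimensions does Theorem~\ref{interpolation} hold within every transcendental rate? How much of the algebraic rigidity survives in the remaining ones?
\end{ques}

We have not found this question in print. Its analogue for universal entire maps goes back to Dinh and Sibony~\cite[Problem~9.1]{DS}, and there every transcendental rate is possible in every dimension~\cite{GX}. For embedded lines the answer depends on the dimension.

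\medskip\noindent{\bf Theorem A.}
{\it Let $\phi$ be a transcendental rate and let $E\subset\C^n$ be closed and discrete. If $n\geqslant3$, there is an embedded line $f:\C\to\C^n$ with
\[
E\subset f(\C),\qquad \|f(t)\|\leqslant\phi(|t|)\quad(t\in\C).
\]
In particular, non-straightenable lines exist in $\C^n$ within every transcendental rate. If $n=2$, the displayed properties can be achieved by a proper immersion.}

\medskip
The statement on non-straightenable lines is optimal, since polynomial growth forces $f$ to be a polynomial.

In the plane, injectivity is a real obstruction. We construct one transcendental rate $\phi_0$ for which the following two theorems hold. An embedded line $f:\C\to\C^2$ is called {\sl slow} if $\|f(t)\|\leqslant A\,\phi_0(|t|)$ for some constant $A$. No condition is imposed on how fast $f$ tends to infinity, nor on the area of its image.

\medskip\noindent{\bf Theorem B.}
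{\it Let $f:\C\to\C^2$ be a slow embedded line. For every compact $K\subset\C^2$ there are a polynomial automorphism $\Phi$ and a bidisc $\{|x|<\xi,\ |y|<M\}$, whose image under $\Phi$ contains $K$, and in which $\Phi^{-1}(f(\C))$ is a single holomorphic graph over $\{|x|<\xi\}$. Consequently $f$ is unknotted: some diffeomorphism of $\C^2$ carries $f(\C)$ onto $\C\times\{0\}$.}

\medskip
Baader, Kutzschebauch and Wold~\cite{BKW} constructed knotted proper holomorphic discs in $\C^2$ and left the case of $\C$ open. Theorem~B excludes knotting below a transcendental rate.

\medskip\noindent{\bf Theorem C.}
{\it There is a closed discrete set $E_0\subset\C^2$ which lies on no slow embedded line. Moreover, the complement of a slow embedded line is never Kobayashi hyperbolic.}

\medskip
Thus the answer to the first part of Question~\ref{main question} is: exactly for $n\geqslant3$. Our answer to the second part is partial. We do not prove that slow lines in $\C^2$ are holomorphically straightenable, and the rate $\phi_0$ comes from compactness, so it is not explicit.

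The idea in the plane is that a slow line is extremely well approximated by polynomial embeddings, one for each degree bound $d$. Passing from $d$ to $d+1$ can only create sheets parallel to the old curve in its straightening coordinates. Picard's theorem then keeps all these sheets out of a fixed bidisc.

\medskip\noindent{\bf Convention.}
$\B(r)$ and $\D(r)$ are the closed ball and the closed disc of radius $r$ about the origin. For a polynomial map $g$, we write $|g|$ for the largest norm of its coefficients; convergence of polynomials of bounded degree refers to this norm. The degree $d$ Taylor polynomial of an entire map $f$ is $f_d$. The polynomial hull of a compact $S\subset\C$ is $\operatorname{hull}S$. A {\sl variable} is a component of a polynomial automorphism of $\C^2$.

\smallskip
Section~\ref{background} collects three preliminary lemmas. Section~\ref{algorithm} contains the inductive step for Theorem~A and the construction of $\phi_0$. The theorems are proved in Section~\ref{proofs}, and Section~\ref{reflections} lists what remains open.

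\section{\bf Background}\label{background}

\subsection{Compact families of polynomial lines}
Let $\mathcal P_d$ be the space of polynomial maps $\C\to\C^2$ of degree at most $d$. Consider the condition
\begin{equation}\label{nondegenerate}
\|f(t)-f(0)\|\geqslant \min\{|t|,1\}/d\qquad(t\in\C).
\end{equation}
An embedded line satisfies~\eqref{nondegenerate} for all large $d$. Let $\mathcal K_d$ be the set of embeddings $g\in\mathcal P_d$ which satisfy~\eqref{nondegenerate} and $|g|\leqslant d$.

\begin{lem}\label{compactness}
The set $\mathcal K_d$ is compact. For every neighbourhood $\mathcal U$ of $\mathcal K_d$ in $\mathcal P_d$ there are $S,\delta>0$ with the following property. If an embedded line $f$ satisfies~\eqref{nondegenerate}, $|f_d|\leqslant d$, and $\|f-f_d\|\leqslant\delta$ on $\D(S)$, then $f_d\in\mathcal U$.
\end{lem}

\begin{proof}
Since bounded subsets of $\mathcal P_d$ are relatively compact, both assertions follow from one claim: if embedded lines $f^{\nu}$ satisfying~\eqref{nondegenerate} converge locally uniformly to $g\in\mathcal P_d$, then $g$ is an embedding.

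The limit $g$ satisfies~\eqref{nondegenerate}, so it is nonconstant and hence proper. Consider the polynomial map
\[
\Delta g:\C^2\to\C^2,\qquad \Delta g(s,t)=\frac{g(s)-g(t)}{s-t}.
\]
Its zeros are the double points and the critical points of $g$. Suppose its zero set contains an algebraic curve. As $g$ is proper, this curve projects properly, hence surjectively, onto the $s$-axis. Then $\Delta g(0,t)=0$ for some $t$, contrary to~\eqref{nondegenerate}. So all zeros of $\Delta g$ are isolated.

An isolated zero of a holomorphic map $\C^2\to\C^2$ has positive local degree and persists under small perturbations. The maps $\Delta f^\nu$ have no zeros and converge to $\Delta g$. Therefore $\Delta g$ has no zeros.
\end{proof}

\subsection{Limits of variables}
The next lemma is a special case of Furter's description~\cite{Fu} of the closure of the set of variables. We derive it from Rentschler's theorem~\cite{Re}: the kernel of a nonzero locally nilpotent derivation of $\C[x,y]$ is $\C[w]$ for some variable $w$.

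\begin{lem}\label{variables}
Let $Q_\nu$ be variables of degree at most $N$ which converge to $Q\neq0$. If $Q(x,0)\equiv0$, then $Q\in\C[y]$.
\end{lem}

\begin{proof}
Put $\partial_\nu=(\partial_yQ_\nu)\partial_x-(\partial_xQ_\nu)\partial_y$. In a coordinate system $(Y_\nu,Q_\nu)$, this vector field is a nonzero constant multiple of $\partial/\partial Y_\nu$. So its flow lines are polynomial embeddings of $\C$ onto the fibres of $Q_\nu$. By B\'ezout's theorem they have degree at most $N$, that is,
\[
\partial_\nu^{N+1}x=\partial_\nu^{N+1}y=0.
\]
These equations pass to the limit. Hence $(\partial_yQ)\partial_x-(\partial_xQ)\partial_y$ is locally nilpotent. It is nonzero and annihilates $Q$, so $Q=p(w)$ for a variable $w$ and a nonconstant polynomial $p$.

Now $w$ equals a constant $c$ on $\{y=0\}$. The polynomial $w-c$ is irreducible and divisible by $y$, so it is a constant multiple of $y$.
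\end{proof}

\subsection{A normal family argument}

\begin{lem}\label{normal}
Let $C\subset\C^2$ be the image of an embedded line. Let $P_d$, $d\gg1$, be nonconstant entire functions such that
\begin{itemize}
\item[(i)] each compact subset of $\C^2\setminus C$ contains no zero of $P_d$ for large $d$;
\item[(ii)] each point of $C$ is the limit of a sequence of points $z_d$ with $P_d(z_d)=0$.
\end{itemize}
Then for every $k>0$ there is $R\geqslant k$ such that, for all large $d$,
\[
P_d(\B(R))\supset\D\big(2\max_{\B(k)}|P_d|\big).
\]
\end{lem}

\begin{proof}
Otherwise there are $R_\nu\to\infty$, $d_\nu\to\infty$, and values $c_\nu\notin P_{d_\nu}(\B(R_\nu))$ with $|c_\nu|\leqslant2\max_{\B(k)}|P_{d_\nu}|$. By~(ii), $c_\nu\neq0$ for large $\nu$. The functions $u_\nu=P_{d_\nu}/c_\nu$ omit $1$ on $\B(R_\nu)$ and satisfy $\max_{\B(k)}|u_\nu|\geqslant1/2$.

On compact subsets of the domain $\Omega=\C^2\setminus C$ they eventually omit $0$ as well. By Montel's theorem, a subsequence converges locally uniformly on $\Omega$, either to $\infty$ or to a holomorphic function. Note also that locally uniform convergence of holomorphic functions extends across $C$, by the maximum principle on small transversal discs.

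If the limit is $\infty$, then $1/(1-u_\nu)\to0$ locally uniformly on $\C^2$. This contradicts~(ii), because these functions equal $1$ at the zeros of $u_\nu$.

So the subsequence converges on $\C^2$ to an entire function $u$. It vanishes on $C$ and $\max_{\B(k)}|u|\geqslant1/2$, so it is nonconstant. By Hurwitz's theorem, $u$ omits $1$ and has no zero in $\Omega$. Write $1-u=e^{\chi}$ with $\chi$ entire and nonconstant. Then $\chi^{-1}(2\pi i\mathbb Z)=C$ is connected, so $\chi$ takes only one value in $2\pi i\mathbb Z$. This contradicts Picard's theorem.
\end{proof}

\section{\bf Algorithm}\label{algorithm}

\subsection{Adding one point}
Guo and Xie~\cite{GX} control growth by using corrections of fixed degree whose coefficients tend to zero as the interpolation node recedes to infinity. We use the same device, with a correction that also preserves properness.

\begin{lem}\label{one point}
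Let $g:\C\to\C^n$, $n\geqslant2$, be a polynomial map of degree $d\geqslant1$. Let $c_1,\dots,c_k\in\C$ with $k\geqslant0$, and let $a\in\C^n$. Suppose that $\|g(t)\|\geqslant\|a\|$ for $|t|\geqslant s$. Then for large real $c$ there are polynomial maps $h_c$ of degree $(k+2)(d+1)+d$ such that
\[
h_c(c_i)=g(c_i),\qquad h_c(c)=a,\qquad \lim_{c\to\infty}h_c=g,\qquad
\liminf_{c\to\infty}\ \inf_{|t|\geqslant s}\|h_c(t)\|\geqslant\frac{\|a\|}{2}.
\]
\end{lem}

\begin{proof}
Let $b$ be the leading coefficient of $g$. Choose a vector $v$, linearly independent of $b$ and nearly orthogonal to $a$, so that $\|a+\tau v\|\geqslant\|a\|/2$ for all $\tau\in\C$. Set
\[
\omega(t)=t^2\prod_{i=1}^k(t-c_i),\qquad \beta=\frac{\omega(t)}{\omega(c)},\qquad
h_c(t)=(1-\beta)^{d+1}g(t)+\beta\,\big(a+(t-c)v\big).
\]
The degree and the interpolation conditions are immediate. The coefficients of $\beta$ are $O(c^{-2})$, so $h_c\to g$.

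For the last assertion, take sequences $c\to\infty$ and $t=t(c)$ with $|t|\geqslant s$. After passing to a subsequence there are three cases.

If $t\to t_0$, then $h_c(t)\to g(t_0)$, whose norm is at least $\|a\|$.

If $t-c\to\tau$, then $1-\beta=O(1/c)$, so $h_c(t)\to a+\tau v$.

If both $t$ and $t-c$ tend to infinity, then
\[
h_c(t)=(1-\beta)^{d+1}t^d\,(b+o(1))+\beta\,(t-c)\,(v+o(1)).
\]
Since $b,v$ are independent and $\max\{|\beta|,|1-\beta|\}\geqslant1/2$, we get $\|h_c(t)\|\to\infty$.
\end{proof}

\subsection{New sheets in the plane are parallel}
For every polynomial embedding $g:\C\to\C^2$, fix an automorphism $\Phi_g$ as in Theorem~\ref{AMS}, and write
\[
\Phi_g^{-1}=(X_g,P_g).
\]
The variable $P_g$ is a reduced equation of $g(\C)$, so $\deg P_g=\deg g$.

\begin{lem}\label{parallel}
Let $g\in\mathcal P_d$ be an embedding, and suppose that $\|g(t)\|>\rho$ for $|t|\geqslant s$. There is $\eta>0$ such that every embedding $h\in\mathcal P_{d+1}$ with $|h-g|<\eta$ has the following properties.
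\begin{itemize}
\item[(I)] If $K\subset\B(\rho)$ is compact, $w\in\B(\rho)$ and $P_g(w)\in\operatorname{hull}P_g(K)$, then
\[
P_h(w)\in\operatorname{hull}P_h\big(K+\B(2^{-d})\big).
\]
\item[(II)] If $|t|\geqslant s$, if $h(t)$ and $z$ lie in $\B(\rho)$, and if $P_g(z)=P_g(h(t))$, then there is $t'$ with $|t'|>d$ and $\|h(t')-z\|<1$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that embeddings $h_\nu\to g$ in $\mathcal P_{d+1}$ each violate (I) or (II). Choose constants $\lambda_\nu$ so that the variables $Q_\nu=\lambda_\nu P_{h_\nu}\circ\Phi_g$ have norm $1$. Their degrees are bounded, so we may assume $Q_\nu\to Q\neq0$. The curve $\{Q_\nu=0\}$ is parametrized by
\[
(x_\nu(t),y_\nu(t)):=\Phi_g^{-1}(h_\nu(t)),
\]
which tends to $(t,0)$ locally uniformly. Hence $Q(x,0)\equiv0$. By Lemma~\ref{variables}, $Q=p(y)$ with $p$ nonconstant and $p(0)=0$. Thus
\[
G_\nu:=\lambda_\nu P_{h_\nu}\ \longrightarrow\ G:=p\circ P_g
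\]
locally uniformly on $\C^2$.

\smallskip
{\em Property (I) holds for large $\nu$.} There is $\epsilon>0$ such that, for large $\nu$,
\begin{equation}\label{open}
G_\nu\big(z+\B(2^{-d})\big)\supset G(z)+\D(\epsilon)\qquad(z\in\B(\rho)).
\end{equation}
Indeed, otherwise we find, along a subsequence, $z_\nu\to z$ and $e_\nu\to0$ such that $G_\nu-G(z_\nu)-e_\nu$ has no zero in $z+\B(2^{-d-1})$. This contradicts Hurwitz's theorem, as $G$ is nonconstant.

Take $\nu$ so large that also $|G_\nu-G|\leqslant\epsilon$ on $\B(\rho)$. For $K$ and $w$ as in (I), the maximum principle for $p$ gives $G(w)\in\operatorname{hull}G(K)$. With $e=G_\nu(w)-G(w)$, we obtain from~\eqref{open}
\[
G_\nu(w)\in\operatorname{hull}\big(G(K)+e\big)\subset\operatorname{hull}G_\nu\big(K+\B(2^{-d})\big).
\]

\smallskip
{\em Property (II) cannot fail for all large $\nu$.} Let $t_\nu,z_\nu$ witness its failure. Along a subsequence, $h_\nu(t_\nu)\to w$ and $z_\nu\to z$. By the choice of $s$, we have $t_\nu\to\infty$. The number $c=P_g(w)=P_g(z)$ is a root of $p$; let $\mu$ be its multiplicity.

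Let $a_\nu$ be any convergent sequence in $\C$. The polynomials $Q_\nu(a_\nu,\cdot)$ tend to $p$, so exactly $\mu$ of their zeros tend to $c$, counting multiplicities. These zeros are intersections of the line $\{x=a_\nu\}$ with the curve $\{Q_\nu=0\}$. They therefore correspond, with the same multiplicities, to solutions $t$ of $x_\nu(t)=a_\nu$ with $y_\nu(t)\to c$.

Since $x_\nu\to\mathrm{id}$, exactly one solution of $x_\nu(t)=a_\nu$ stays bounded. It is simple, and $y_\nu(t)\to0$ along it. All other solutions tend to infinity. So the number of solutions with $t\to\infty$ and $y_\nu(t)\to c$ equals $\mu$ if $c\neq0$, and $\mu-1$ if $c=0$. This number does not depend on the sequence $a_\nu$.

The choice $a_\nu=x_\nu(t_\nu)$ shows that it is positive. The choice $a_\nu=X_g(z)$ then gives $t'_\nu\to\infty$ with
\[
h_\nu(t'_\nu)\to\Phi_g(X_g(z),c)=z.
\]
This contradicts the failure of (II) at $t_\nu,z_\nu$.
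\end{proof}

\subsection{Construction of $\phi_0$}\label{construction}
In Step $d=1,2,3,\dots$ we select a finite set $\mathcal G_d\subset\mathcal K_d$, and attach several numbers to each of its elements. We write $\rho_d^*,s_d^*$ for the maxima of $\rho,s$ over $\mathcal G_d$, and $\eta_d^*,\kappa_d^*$ for the minima of $\eta,\kappa$. For $d=0$ all four equal $1$.

In Step $d$, for every $g\in\mathcal K_d$, choose the following positive numbers in order.
\begin{itemize}
\item[(a)] A number $m\leqslant\max_{\B(1)}|P_g|$ such that $|P_g(z)|\geqslant m$ whenever $z\in\B(d)$ and $\operatorname{dist}(z,g(\C))\geqslant1/d$.
\item[(b)] With $L=\max_{\B(d)}\|dX_g\|$, a number $\xi>\max_{\B(d)}|X_g|+dL$ such that $\|\Phi_g(\xi,m)\|\geqslant d$.
\item[(c)] A radius $\rho\geqslant\max\{d,\rho^*_{d-1}\}+2$ such that
\[
\Phi_g\big(\D(\xi+1)\times\D(2\max_{\B(d)}|P_g|)\big)\subset\B(\rho).
\]
\item[(d)] A radius $s\geqslant\max\{d,\xi+2,s^*_{d-1}\}$ such that $\|g(t)\|>\rho$ for $|t|\geqslant s$.
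\item[(e)] The number $\eta$ given by Lemma~\ref{parallel} for $g,d,\rho,s$.
\item[(f)] A number $\kappa\leqslant\min\{1/d,\kappa^*_{d-1}\}$ such that moving a point of $\B(\rho)\cup g(\D(s))$ by at most $\kappa$ changes $X_g$ by at most $1/2$ and $P_g$ by at most $m/2$.
\item[(g)] A number $\theta\leqslant\frac13\min\{\eta,\eta^*_{d-1}\}$ such that every $h\in\mathcal P_d$ with $|h-g|<\theta$ satisfies $\|h-g\|\leqslant\kappa/2$ on $\D(s)$.
\end{itemize}
The open balls $\{|h-g|<\theta\}$ cover the compact set $\mathcal K_d$. Let $\mathcal G_d$ be the set of centres of a finite subcover, and let $\mathcal U_d$ be the union of this subcover. Lemma~\ref{compactness} gives $S_d,\delta_d$ for $\mathcal U_d$. We may assume
\[
S_d\geqslant s_d^*,\qquad \delta_d\leqslant\min\{\eta_d^*/3,\ \kappa_d^*/2\}.
\]

Finally choose $r_1<r_2<\cdots\to\infty$ with
\[
r_d\geqslant 2S_d,\qquad r_d\geqslant d\,(2S_d)^{d+1}/\delta_d.
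\]
Take a continuous nondecreasing function $\psi\geqslant1$ with $\psi(r_d)=d$, and define the transcendental rate
\[
\phi_0(r):=(1+r)^{\psi(r)}.
\]

\begin{lem}\label{chain}
Let $f$ be a slow embedded line. For all large $d$ there are $g_d\in\mathcal G_d$ such that, if the numbers attached to $g_d$ carry the index $d$, then
\begin{equation}\label{approx}
\|f-g_d\|\leqslant\kappa_d\ \text{ on }\D(s_d),\qquad |g_{d+1}-g_d|<\eta_d.
\end{equation}
\end{lem}

\begin{proof}
Cauchy's estimates on the circle $|t|=r_d$ give, on $\D(S_d)$,
\[
\|f-f_d\|\leqslant A\,(2r_d)^d\cdot2\,(S_d/r_d)^{d+1}=A\,(2S_d)^{d+1}/r_d\leqslant\delta_d\qquad(d\geqslant A).
\]
For large $d$, the map $f$ also satisfies~\eqref{nondegenerate} and $|f_d|\leqslant d$. By Lemma~\ref{compactness}, there is $g_d\in\mathcal G_d$ with $|f_d-g_d|<\theta_d$. The first inequality now follows from~(g).

Since $S_d\geqslant1$, we have $|f_{d+1}-f_d|\leqslant\delta_d$. Hence
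\[
|g_{d+1}-g_d|<\theta_{d+1}+\delta_d+\theta_d\leqslant\eta_d.\qedhere
\]
\end{proof}

\section{\bf Proofs}\label{proofs}

\subsection{Proof of Theorem A}
Enlarging $E$, we may write it as a sequence of distinct points $a_1,a_2,\dots$ tending to infinity. First let $n\geqslant3$.

Start with $g_0(t)=(\epsilon t,0,\dots,0)$, where $\epsilon>0$ is so small that $\|g_0(t)\|\leqslant\phi(|t|)/2$. Put $s_0=\delta_0=1$; the notation in this proof is independent of Subsection~\ref{construction}.

Suppose that $g_{k-1}$ is a polynomial embedding with $g_{k-1}(c_i)=a_i$ for $i<k$. Choose $s_k\geqslant s_{k-1}+1$ with $\|g_{k-1}(t)\|\geqslant\|a_k\|$ for $|t|\geqslant s_k$. Choose $0<\delta_k\leqslant\delta_{k-1}/2$ so that every entire map within $2\delta_k$ of $g_{k-1}$ on $\D(s_k)$ is an injective immersion on $\D(s_k-1)$.

We look for a polynomial embedding $g_k$ and a node $c_k$ such that
\begin{itemize}
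\item[(1)] $g_k(c_i)=a_i$ for $i\leqslant k$;
\item[(2)] $\|g_k-g_{k-1}\|<\delta_k$ on $\D(s_k)$;
\item[(3)] $\|g_k(t)-g_{k-1}(t)\|\leqslant2^{-k-1}\phi(|t|)$ on $\C$;
\item[(4)] $\|g_k(t)\|\geqslant\|a_k\|/2-1$ for $|t|\geqslant s_k$.
\end{itemize}
Apply Lemma~\ref{one point} to $g_{k-1}$, the nodes $c_1,\dots,c_{k-1}$ and the point $a_k$. For large $c_k=c$, the map $h_c$ satisfies (1)--(4) with room to spare. For~(3) we use that $\deg h_c$ does not depend on $c$ and that $\phi$ dominates every polynomial.

To obtain an embedding, put $\Omega(t)=\prod_{i\leqslant k}(t-c_i)$ and consider
\[
h^u(t)=h_c(t)+\Omega(t)\,(u_0+tu_1),\qquad u=(u_0,u_1)\in\C^{2n}.
\]
The added term has degree less than $\deg h_c$. Therefore (1)--(4) persist for small $u$.

If $t\neq t'$ are both nodes, then $h^u(t)\neq h^u(t')$ by~(1). For any other pair $t\neq t'$, the affine map $u\mapsto h^u(t)-h^u(t')$ is onto $\C^n$. Likewise $u\mapsto(h^u)'(t)$ is onto $\C^n$ for every $t$, because $\Omega$ has simple zeros. So the parameters $u$ giving a double point lie in the image of a complex manifold of dimension $n+2$. Those giving a critical point lie in the image of one of dimension $n+1$. Both dimensions are less than $2n$, so almost every small $u$ gives a suitable $g_k=h^u$.

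By~(2), the maps $g_k$ converge to an entire map $f$, and $\|f-g_{k-1}\|\leqslant2\delta_k$ on $\D(s_k)$ for every $k$. Hence $f$ is an injective immersion. By~(1) its image contains $E$, and by~(3) it satisfies $\|f(t)\|\leqslant\phi(|t|)$. By~(4),
\[
\|f(t)\|\geqslant\|a_k\|/2-3\qquad(s_k\leqslant|t|\leqslant s_{k+1}),
\]
so $f$ is proper. For $n=2$ we still have $n+1<2n$, and the same proof without the injectivity requirement gives a proper immersion.

Lastly, Rosay and Rudin~\cite[Theorem~4.5]{RR1} constructed a closed discrete set $E\subset\C^n$ which meets the image of every holomorphic map $\C^n\to\C^n$ whose Jacobian is not identically zero. The complement of a coordinate axis contains the image of such a map, namely $(z_1,e^{z_2},z_3,\dots,z_n)$. Thus a line through $E$ is not straightenable. \qed

\subsection{The enclosing bidiscs}
Let $f:\C\to\C^2$ be a slow embedded line and put $C=f(\C)$. Take $g_d$ from Lemma~\ref{chain}, and abbreviate $\Phi_{g_d},X_{g_d},P_{g_d}$ to $\Phi_d,X_d,P_d$. By construction, $\rho_d$ and $s_d$ are nondecreasing and tend to infinity, while $\kappa_d\leqslant1/d$ is nonincreasing.

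\begin{prop}\label{enclosure}
Fix $k\geqslant1$ and put $M_d=\max_{\B(k)}|P_d|$. For all large $d$, the set
\[
\Phi_d^{-1}(C)\cap\big(\D(\xi_d)\times\D(M_d)\big)
\]
is the graph of a holomorphic function $\gamma$ over $\D(\xi_d)$, and $|\gamma|\leqslant m_d/2\leqslant M_d/2$.
\end{prop}

\begin{proof}
A zero of $P_d$ in $\B(\rho_d)$ has the form $g_d(t)$ with $|t|<s_d$. By~\eqref{approx} it lies within $1/d$ of $C$. Also $g_d(t)\to f(t)$ for every $t$. So Lemma~\ref{normal} applies. Using it twice, we find $R\geqslant k$ and $R'\geqslant R+1$ such that, for all large $j$,
\begin{equation}\label{two radii}
P_j(\B(R))\supset\D(2M_j),\qquad P_j(\B(R'))\supset\D\big(\max_{\B(R+1)}|P_j|\big).
\end{equation}
Take $d\geqslant R'+1$ so large that~\eqref{approx} and~\eqref{two radii} hold for all indices $j\geqslant d$, and that
\begin{equation}\label{proper}
\|f(t)\|>R'+2\qquad(|t|>d).
\end{equation}
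The last condition is possible because $f$ is proper. Set
\[
Z_0=\Phi_d\big(\D(\xi_d)\times\D(M_d)\big),\qquad Z=\Phi_d\big(\D(\xi_d+1)\times\D(2M_d)\big).
\]
By~(c), $Z\subset\B(\rho_d)$. By (a) and (f), every point within $\kappa_d$ of $Z_0$ lies in $Z$.

\smallskip
{\em Step 1: for $j\geqslant d$, every fibre of $P_j$ which meets $Z$ also meets $\B(R')$.}
The first inclusion in~\eqref{two radii} gives $P_d(Z)\subset P_d(\B(R))$. By~\eqref{approx}, Lemma~\ref{parallel} applies to each pair $g_j,g_{j+1}$. Using (I) repeatedly, we obtain
\[
P_j(Z)\subset\operatorname{hull}P_j\Big(\B\Big(R+\sum_{i=d}^{j-1}2^{-i}\Big)\Big)\qquad(j\geqslant d).
\]
Hence $\max_Z|P_j|\leqslant\max_{\B(R+1)}|P_j|$. The second inclusion in~\eqref{two radii} now gives $P_j(Z)\subset P_j(\B(R'))$.

\smallskip
{\em Step 2: if $f(t)\in Z_0$, then $|t|<s_d$.}
Otherwise $s_j\leqslant|t|<s_{j+1}$ for some $j\geqslant d$. By~\eqref{approx}, the point $g_{j+1}(t)$ lies within $\kappa_d$ of $f(t)$, hence in $Z\subset\B(\rho_j)$. Step~1 provides $z\in\B(R')$ with $P_j(z)=P_j(g_{j+1}(t))$.

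By (II), there is $t'$ with $|t'|>j\geqslant d$ and $\|g_{j+1}(t')\|<R'+1\leqslant\rho_{j+1}$. By~(d), $|t'|<s_{j+1}$. So~\eqref{approx} gives $\|f(t')\|\leqslant R'+2$, contrary to~\eqref{proper}.

\smallskip
{\em Step 3.} On $\D(s_d)$, condition (f) and~\eqref{approx} give
\[
|X_d(f(t))-t|\leqslant1/2,\qquad|P_d(f(t))|\leqslant m_d/2.
\]
Since $s_d\geqslant\xi_d+2$, Rouch\'e's theorem shows that for $|x|<\xi_d+1$ the equation $X_d(f(t))=x$ has exactly one solution $t(x)$ with $|t|<s_d$, and that it is simple. By Step~2, the function $\gamma(x)=P_d(f(t(x)))$ has the required properties.
\end{proof}

\subsection{Proof of Theorem B}
Choose $k\geqslant1$ so that $K$ lies in the interior of $\B(k)$. By~(b) and the maximum principle, $\Phi_d^{-1}(K)$ lies in the open bidisc $\{|x|<\xi_d,\ |y|<M_d\}$ for $d\geqslant k$. So Proposition~\ref{enclosure} gives the first assertion.

Write $\Lambda=\C\times\{0\}$. Call a smooth embedding $e$ of a closed ball $\B(r)$, or of $\C^2$, into $\C^2$ a {\sl chart} if $e^{-1}(C)$ is the part of $\Lambda$ in its domain, and if $e$ preserves the complex orientations of both the ambient spaces and the curves.

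In the open bidisc above, a M\"obius transformation in each vertical disc moves the graph of $\gamma$ to $\{y=0\}$. We then identify both factors with $\C$ radially. Thus every compact set lies in the image of a chart defined on all of $\C^2$.

We use the relative form of the disc theorem of Palais~\cite{Pa}. Let $e:\B(r)\to\C^2$ be a smooth embedding with $e^{-1}(\Lambda)=\B(r)\cap\Lambda$ which preserves both orientations. Then $e$ extends to a diffeomorphism of the pair $(\C^2,\Lambda)$. Indeed, after a translation along $\Lambda$ we have $e(0)=0$. The maps $e(\tau z)/\tau$, $0<\tau\leqslant1$, join $e$ to its real linear part. The latter is joined to the identity through linear automorphisms preserving $\Lambda$. The velocity field of this isotopy is tangent to $\Lambda$ along $\Lambda$. It extends to a compactly supported time-dependent field with the same property, whose flow gives the extension.

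Now let $e_\ell$ be a chart on a closed ball. Take a chart $\iota$ on $\C^2$ whose image contains both $\B(\ell)$ and the image of $e_\ell$. Extend $\iota^{-1}\circ e_\ell$ to a diffeomorphism $H$ of $(\C^2,\Lambda)$. Let $e_{\ell+1}$ be the restriction of $\iota\circ H$ to a ball of radius at least $\ell$, so large that $e_{\ell+1}$ extends $e_\ell$ and its image contains $\B(\ell)$. The union of the maps $e_\ell$ is a diffeomorphism $(\C^2,\Lambda)\to(\C^2,C)$. \qed

\subsection{Proof of Theorem C}
With the numbers $\xi,m$ attached to $g$ in Step $d$, define
\[
E_0=\big\{\Phi_g(\xi,m):\ d\geqslant1,\ g\in\mathcal G_d\big\}.
\]
Each $\mathcal G_d$ is finite, and by~(b) it contributes only points of norm at least $d$. So $E_0$ is closed and discrete.

Let $f$ be a slow embedded line and apply Proposition~\ref{enclosure} with $k=1$. For large $d$, the point $(\xi_d,m_d)$ lies in $\D(\xi_d)\times\D(M_d)$ but not on the graph of $\gamma$. Hence $\Phi_d(\xi_d,m_d)\in E_0\setminus C$.

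Next fix $z\notin C$, and take $k\geqslant\max\{1,\|z\|\}$. For large $d$ we have $\operatorname{dist}(z,g_d(\C))\geqslant1/d$, because $g_d(\C)\cap\B(\rho_d)$ lies within $1/d$ of $C$. By~(a), $m_d\leqslant|P_d(z)|\leqslant M_d$. By~(b) and Proposition~\ref{enclosure}, the holomorphic disc
\[
\zeta\longmapsto\Phi_d\big(X_d(z)+dL_d\,\zeta,\ P_d(z)\big)\qquad(|\zeta|<1)
\]
avoids $C$. It is centred at $z$. Its derivative at $0$ has norm at least $d$, since $dX_d$ has norm at most $L_d$ at $z$ and sends this derivative to $dL_d$. As $d$ is arbitrarily large, $\C^2\setminus C$ is not Kobayashi hyperbolic. \qed

\section{\bf Reflections}\label{reflections}

For $n\geqslant3$, Theorem~A leaves no gap between the rigid and the flexible growth rates. In the plane two questions remain, and we have settled neither.

\begin{ques}
Is every slow embedded line in $\C^2$ holomorphically straightenable?
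\end{ques}

Theorem~C shows that the certificates used in~\cite{FGR,BF} are not available at this growth in the form of a prescribed discrete set or a hyperbolic complement. Theorem~B excludes any topological certificate. The missing point is analytic: we do not know that an increasing union of the standard pairs of Theorem~B is biholomorphic to $(\C^2,\C\times\{0\})$.

\begin{ques}
How large can $\phi_0$ be taken in Theorems B and C? In particular, is there a non-straightenable line of finite order in $\C^2$?
\end{ques}

An explicit $\phi_0$ would follow from effective versions of Lemmas~\ref{compactness} and~\ref{parallel} and of the finite covers in Subsection~\ref{construction}.

\end{document}
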